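\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts,latexsym,url}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spin}{{\rm Spin}}

\begin{document}
\title{Multiplicative decomposition theorems for families of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \setcounter{section}{0}

\begin{abstract}
Voisin proved that, for a family $\pi:\X\rightarrow B$ of $K3$ surfaces, the decomposition of $R\pi_*\Q$ can be made compatible with cup-product over a dense Zariski open set of $B$. We extend this to families of hyper-K\"ahler manifolds of arbitrary deformation type, provided that $b_2$ is even, or the family is not locally complete, or $b_2-3$ exceeds the dimension of the fibers. In the remaining case we show that at most one obstruction, of degree $b_2-3$, survives. The main step is topological: every cohomology class of degree $0<i<b_2-3$ on the moduli space of hyper-K\"ahler metrics vanishes on a Zariski open set of each polarized moduli space.
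\end{abstract}

Let $\pi:\X\rightarrow B$ be a smooth projective morphism of complex varieties. By Deligne \cite{de68}, there is an isomorphism in the derived category
\begin{equation}\label{dec}
R\pi_*\Q\cong\oplus_j R^j\pi_*\Q[-j]
\end{equation}
inducing the identity on cohomology sheaves. We call it a {\it decomposition}. It is {\it multiplicative} if it identifies the cup-product of $R\pi_*\Q$ with the direct sum of the cup-products of the local systems. A class in $H^j(\X,\Q)$ is {\it distinguished} if it lies in the summand $H^0(B,R^j\pi_*\Q)$ defined by (\ref{dec}). A relatively ample line bundle determines a preferred decomposition \cite{de94}. We recall it in Section \ref{secprel} and call it {\it Deligne's decomposition}.

Voisin showed that a family of curves or surfaces may have no multiplicative decomposition over any open set of the base. In the positive direction she proved:

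\begin{theo}\label{thvoisin} (Voisin \cite{vo}) A smooth projective family of $K3$ surfaces has a decomposition which is multiplicative over a dense Zariski open set of the base. After shrinking the base, the class of the relative diagonal and the first Chern class of any given line bundle are distinguished.
\end{theo}

Her proofs rest on the structure of the Chow ring of a $K3$ surface. Beauville's conjectures \cite{be} on the Chow rings of hyper-K\"ahler (that is, irreducible holomorphic symplectic) manifolds lead to the following question.

\begin{question}\label{question} Does Theorem \ref{thvoisin} hold for all smooth projective families of hyper-K\"ahler manifolds?
\end{question}

A positive answer was given by Vial \cite{vial} for relative Hilbert schemes of $K3$ surfaces, and by Fu, Tian and Vial \cite{ftv} for relative generalized Kummer varieties. Their method applies to other families whose fibers have a multiplicative Chow--K\"unneth decomposition \cite{sv}, and it depends on an explicit construction of the fibers. Closer to the present paper, Bergeron and Li \cite{bl}, building on \cite{blmm}, used the theta correspondence on the polarized moduli space to show that certain classes, in a restricted range of degrees, are supported on Noether--Lefschetz divisors. The different case of Lagrangian fibrations is studied in \cite{msy}.

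Our main result makes no assumption on the deformation type.

\begin{theo}\label{main} Let $\pi:\X\rightarrow B$ be a smooth projective family of hyper-K\"ahler manifolds of dimension $2n$, with $B$ smooth and irreducible, and let $q=b_2-3$. Assume one of the following:

(a) $b_2$ is even;

(b) the family is not locally complete, that is, its period map has rank $<q$;

(c) $2n<q$.

\noindent Then, over a dense Zariski open set $B^0$ of $B$:

(i) Deligne's decomposition is multiplicative.

(ii) The class of the relative diagonal is distinguished, for the induced decomposition on $\X\times_B\X$.

(iii) The Chern classes of $T_{\X/B}$ are distinguished. So is the first Chern class of any given line bundle on $\X$, after shrinking $B^0$.

\noindent If none of (a), (b), (c) holds, it remains true over a dense Zariski open set that the product of the summands of degrees $j$ and $k$ has components only in the summands of degrees $j+k$ and $j+k-q$.
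\end{theo}

Case (a) contains Theorem \ref{thvoisin} and all families of the two O'Grady types. Case (b) contains every family, of any type, whose very general fiber has Picard number at least $2$. We do not answer Question \ref{question} for locally complete families with $b_2$ odd and $5\leq b_2\leq 2n+3$. Among the known types, these are the locally complete families of generalized Kummer type, and of $K3^{[n]}$ type with $n\geq10$.

As in \cite{vo}, the theorem has the following consequence.

\begin{coro} Assume (a), (b) or (c). Let $z$ be a cohomology class on $\X\times_B\dots\times_B\X$ which is a polynomial in the pull-backs of relative diagonals, of Chern classes of $T_{\X/B}$ and of first Chern classes of line bundles. If $z$ vanishes on one fiber, it vanishes over a dense Zariski open set of $B$.
\end{coro}
{\bf Proof.} Over a suitable open set the homogeneous components of $z$ are distinguished. A distinguished class is determined by its restriction to a fiber.
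\cqfd

The starting point of the proof is that the obstructions to multiplicativity are topological. They are therefore defined on the moduli space of hyper-K\"ahler metrics, which is an arithmetic quotient for $SO(3,q)$ with walls of codimension $3$ removed. The theorem will follow from a general statement about such spaces.

Let $\Lambda$ be a lattice of signature $(3,q)$, let $G=\Spin(\Lambda_\Q)$, and let $\Gamma\subset G(\Q)$ be a neat arithmetic group preserving $\Lambda$. Let $D$ be the Grassmannian of positive $3$-planes in $\Lambda_{\mathbb R}$, and let $\Sigma\subset\Lambda$ be a finite union of $\Gamma$-orbits of negative vectors. Put
$$D_\delta=\{P\in D:\,P\perp\delta\},\qquad Y=\Gamma\backslash D,\qquad M=\Gamma\backslash\Big(D\setminus\bigcup_{\delta\in\Sigma}D_\delta\Big).$$
For a positive vector $h\in\Lambda$ with stabilizer $\Gamma_h$, put $D^h=\{P\in D:\,h\in P\}$ and $Y^h=\Gamma_h\backslash D^h$. This is a Shimura variety of dimension $q$, and the inverse image of $M$ in it is Zariski open and dense.

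\begin{theo}\label{top} Let $V$ be the local system attached to an algebraic representation of $G$, and let $0<i<q$. There is a dense Zariski open set $U\subset Y^h$, mapping to $M$, such that the pull-back $H^i(M,V)\rightarrow H^i(U,V)$ is zero.
\end{theo}

In Section \ref{sec1} we deduce Theorem \ref{main} from Theorem \ref{top}. The latter is proved in Section \ref{sec2}, except for a growth estimate which occupies Section \ref{sec3}. The moduli space of Einstein metrics was used to study $K3$ bundles by Giansiracusa \cite{gi}. The operators of Section \ref{sec2} can be seen as truncations of the Green forms of special cycles \cite{ot}, and Section \ref{sec3} follows the pattern of the vanishing theorems surveyed in \cite{saper}.

\section{The universal family}\label{sec1}
\subsection{Preliminaries}\label{secprel}

We write $R^j=R^j\pi_*\Q$ and $R=\oplus_jR^j$. A subscript on a sheaf of homomorphisms denotes the degree. Given a decomposition, the cup-product $\mu$ and a class $c\in H^j(\X,\Q)$ have components
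$$\mu_i\in H^i(B,\Hom(R\otimes R,R)_{-i}),\qquad c_{(i)}\in H^i(B,R^{j-i}).$$
Multiplicativity means that $\mu_i=0$ for $i>0$. Two decompositions differ by an automorphism $1+\sum_{i>0}\varphi_i$, with $\varphi_i\in H^i(B,\End(R)_{-i})$.

Let $l\in H^2(\X,\Q)$ be relatively ample. Cup-product with $l$ has components $L_i\in H^i(B,\End(R)_{2-i})$. Let $L_0^\vee$ be the dual Lefschetz operator of $L_0$. For $i>0$, the theory of $\mathfrak{sl}_2$-modules shows that ${\rm ad}\,L_0$ is injective on $\End(R)_{-i}$, and that its image is complementary to the kernel of ${\rm ad}\,L_0^\vee$ in $\End(R)_{2-i}$. Choosing $\varphi_1,\varphi_2,\dots$ in turn, we find a unique decomposition with $[L_0^\vee,L_i]=0$ for all $i>0$. This is Deligne's decomposition. It commutes with base change and depends only on $l$ modulo $\pi^*H^2(B,\Q)$. The construction also shows:
\begin{equation}\label{compare}
\begin{array}{c}
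\mbox{a decomposition with $L_i=0$ for $0<i<m$ differs from Deligne's}\\
\mbox{by an automorphism $1+\sum_{i\geq m}\varphi_i$.}
\end{array}
\end{equation}

We say that a class on an irreducible variety is {\it generically zero} if it vanishes on a dense Zariski open set. By transfer, this can be checked on a finite \'etale cover.

\begin{lemm}\label{special} Let $f:B\rightarrow F$ be a morphism of smooth irreducible varieties, $V$ a local system on $F$, and $\gamma\in H^i(F,V)$. If $\gamma$ is generically zero, or if $i>\dim f(B)$, then $f^*\gamma$ is generically zero.
\end{lemm}
{\bf Proof.} Let $Z$ be the closure of $f(B)$. It suffices to treat $\gamma_{|Z}$. The second case follows from the vanishing theorem for affine varieties. In the first case we may assume that $Z\neq F$ and that $Z$ is smooth. The exceptional divisor of the blow-up of $Z$ has a section over an open set of $Z$, so we may also assume that $Z$ is a divisor. Shrink $F$ around the generic point of $Z$ so that $\gamma$ vanishes on $F\setminus Z$ and the normal bundle of $Z$ is trivial. The inclusion of $Z$ is then homotopic to a map into $F\setminus Z$.
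\cqfd

\subsection{Moduli spaces}

Let $X$ be a fiber of $\pi$, let $\Lambda=H^2(X,\mathbb Z)$ with the Beauville--Bogomolov form, and let $h$ be the polarization. We use the following known facts.

1) The monodromy group is arithmetic \cite{ver,lo}. A subgroup of finite index acts on $H^*(X,\Q)$ through the Looijenga--Lunts--Verbitsky representation of $G$, and this representation also defines the Hodge structure of $H^*(X,\Q)$ from that of $H^2(X,\Q)$; see \cite{ll}, \cite[Section 3]{sol}, \cite[Sections 2 and 3]{bl}.

2) A component of the Teichm\"uller space of hyper-K\"ahler metrics of volume $1$ is identified by the period map with $D\setminus\bigcup_{\delta\in\Sigma}D_\delta$, where $\Sigma$ is the set of primitive MBM classes \cite[Theorem 4.9]{av1}. It carries a family which is universal up to a finite group of automorphisms \cite[Corollary 4.5]{lo}. If $q\geq2$, then $\Sigma$ is a finite union of monodromy orbits \cite{av2}.

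3) The period map identifies a component of the coarse moduli space of polarized hyper-K\"ahler manifolds with a Zariski open set of an arithmetic quotient of $D^h$ \cite[Theorem 8.4]{mar}.

\smallskip
Passing to finite \'etale covers of the moduli stacks, we obtain the following for a sufficiently small neat $\Gamma$. There is a smooth Deligne--Mumford stack $\mathcal F_h$ with a universal polarized family, and its coarse space $F_h$ is Zariski open in $Y^h$. A finite \'etale cover of $B$ maps to $\mathcal F_h$. If $q\geq2$, there is also an orbifold $\mathcal M$ with coarse space $M$, carrying a differentiable bundle with fiber $X$. By Yau's theorem there is a map $\mathcal F_h\rightarrow\mathcal M$ along which this bundle pulls back to the universal family.

In both cases $R$ is attached to a representation of $G$ and comes from the coarse space. The stabilizers are finite, so the cohomology of the stack with coefficients in any tensor construction on $R$ is that of its coarse space.

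There is no relative K\"ahler class over $\mathcal M$, so the next lemma needs a variant of the argument of \cite{de68}.

\begin{lemm}\label{decM} The complex $R\pi_*\Q$ has a decomposition over $\mathcal M$.
\end{lemm}
{\bf Proof.} The $\widehat A$-class of the vertical tangent bundle has degree $n+1$ on the fibers. Hence $\Q\rightarrow R\pi_*\Q$ has a retraction. As $R^1=0$, there is a morphism $R^2[-2]\rightarrow R\pi_*\Q$ inducing the identity on $R^2$. It gives a multiplication $R^2\otimes R\pi_*\Q[-2]\rightarrow R\pi_*\Q$.

Consider the Leray spectral sequences $H^p(\mathcal M,W\otimes R^j)$, where $W$ runs over the representations of $G$. Suppose that all their differentials $d_2,\dots,d_{k-1}$ vanish. Then $d_k$ is the cup-product with the class $d_k({\rm Id}_R)\in H^k(\mathcal M,\End(R)_{1-k})$. It commutes with the multiplication by $R^2$, so this class is annihilated by
$$\End(R)_{1-k}\rightarrow\Hom(R^2,\End(R)_{3-k}),\qquad u\mapsto(x\mapsto[x\cup,u]).$$
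This map is injective by the hard Lefschetz theorem. Being a map of representations of $G$, it is split. Thus $d_k=0$. It follows that the identity of each $R^j$ lifts to a morphism $R^j[-j]\rightarrow R\pi_*\Q$.
\cqfd

\subsection{Proof of Theorem \ref{main}}

We equip the universal family over $\mathcal F_h$ with Deligne's decomposition, and write $c_j$ for the Chern classes of its relative tangent bundle. The classes $\mu_i$ and $(c_j)_{(i)}$ are cohomology classes of degree $i$ on $F_h$.

\begin{prop}\label{univ} Let $i>0$.

1) If $i\neq q$, the classes $\mu_i$ and $(c_j)_{(i)}$ are generically zero.

2) If $q$ is odd, the same holds for $i=q$.

3) If $q>2n$, the class $\mu_q$ is generically zero.
\end{prop}

Let us first deduce the theorem.

\medskip
{\bf Proof of Theorem \ref{main}.} Apply Lemma \ref{special} to the map from a finite \'etale cover of $B$ to $F_h$. With Proposition \ref{univ}, it gives (i) and the last assertion of the theorem. It also gives the statement on the $c_j$, except for the component $(c_j)_{(q)}$ in case (c).

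The trace map $R\pi_*\Q\rightarrow\Q[-4n]$ vanishes on the summands $R^j[-j]$ with $j<4n$, for degree reasons. By (i) the Poincar\'e pairing is therefore homogeneous. So is its inverse, which is the class of the diagonal. This proves (ii).

For line bundles we argue as in \cite[Section 1]{vo}. Let $\mathcal L$ be relatively ample, of degree $d$ on the fibers. Write $c_1(\mathcal L)=l+\pi^*k$ with $l$ distinguished. By (i) we have $l^{2n+1}=0$, hence $\pi_*c_1(\mathcal L)^{2n+1}=(2n+1)d\,k$. Thus $k$ is a divisor class and is generically zero. Any line bundle is a difference of two relatively ample ones.

Finally assume (c), and let $j\leq2n$. The class $c_1(\mathcal L)^{2n+1-j}c_j$ is algebraic of codimension $2n+1$, so it vanishes over an open set of $B$. By (i), $L_0^{2n+1-j}(c_j)_{(q)}$ is generically zero. As $q\geq j+1$, the map $L_0^{2n+1-j}$ is split injective on $R^{2j-q}$. This completes the proof of (iii).
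\cqfd

Part 3) of the proposition uses the following lemma.

\begin{lemm}\label{hoch} Let $A=H^*(X,\C)$ and assume $q>2n$, with $q$ even. Every graded commutative Hochschild cocycle $m:A\otimes A\rightarrow A$ of degree $-q$ is a coboundary.
\end{lemm}
{\bf Proof.} The cocycle identity and commutativity show that $x\mapsto m(x,\cdot)$ is a $1$-cocycle of the abelian Lie algebra $\mathfrak n=H^2(X,\C)$ with values in $\End(A)$. Its values have degree $2-q<0$.

Now $\mathfrak n$ is the nilradical of a parabolic subalgebra of the Looijenga--Lunts--Verbitsky algebra $\mathfrak{so}(b_2+2)$ \cite{ll}. Let $W$ be an irreducible module of highest weight $(\lambda_1,\lambda_2,\dots)$. By Kostant's theorem \cite{kos}, $H^1(\mathfrak n,W)$ is represented by cocycles with values in the part of $W$ of degree $2\lambda_2\geq0$. So our $1$-cocycle is a coboundary, and after modifying $m$ by a coboundary we may assume that $m(x,\cdot)=0$ for all $x\in\mathfrak n$. The cocycle identity then gives
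$$m(xa,b)=x\,m(a,b)=m(a,xb).$$

Suppose that $m\neq0$. By the Lefschetz decomposition there are primitive classes $a,b,c$ and an integer $k$ with $\int_Xh^k\,m(a,b)\,c\neq0$. Then $h^ka\neq0$ and $h^kb\neq0$, so $\deg a+k\leq2n$ and $\deg b+k\leq2n$. Therefore
$$4n+q=\deg a+\deg b+\deg c+2k\leq6n,$$
a contradiction.
\cqfd

{\bf Proof of Proposition \ref{univ}.} 1) The case $i>q=\dim F_h$ is clear, so we may assume $q\geq2$. Pull back to $\mathcal F_h$ the decomposition of Lemma \ref{decM}, and let $l$ be the lift of $h$ which is distinguished for it. By Theorem \ref{top} there is an open set $U\subset F_h$ over which the components of degree $0<i<q$ of the cup-product, and of any given class defined over $\mathcal M$, vanish. In particular $L_i=0$ for $0<i<q$. By (\ref{compare}), these components also vanish for Deligne's decomposition.

Shrink $U$ so that $\pi_*\Omega^2_\pi$ is trivial. The relative tangent bundle is then self-dual, so its rational Chern classes are polynomials in its Pontryagin classes. These are defined over $\mathcal M$, and 1) follows.

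2) Let $\gamma\in H^q(F_h,V)$ be one of the classes considered. After a Tate twist, $V$ is a variation of Hodge structure of weight $-q$, attached to a representation of $\Spin(h^\perp)$. Choose a variety $B_1\rightarrow\mathcal F_h$ which is finite and \'etale over an open set $U\subset F_h$. Over $B_1$, the cup-product, the Chern classes and the construction of Section \ref{secprel} all make sense in the derived category of mixed Hodge modules \cite{saito}. So $\gamma$ becomes a Hodge class of type $(0,0)$ on $B_1$, and hence on $U$.

The lowest weight part $W_0H^q(U,V)$ is a quotient of $W_0H^q(Y^h,V)$. By Faltings' dual BGG complex \cite{fal,hz}, the Hodge filtration of $H^q(Y^h,V_\C)$ jumps only at the numbers $\pm(\lambda_k+\rho_k)$. Here $\lambda$ runs over the highest weights of $V_\C$ for $\Spin(h^\perp)$, and $\rho$ is the half-sum of the positive roots. As $\dim h^\perp=q+2$ is odd, we have $\lambda_k+\rho_k\geq1/2$ for all $k$. Thus ${\rm Gr}_F^0=0$ and $\gamma_{|U}=0$.

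3) By 2) we may assume that $q$ is even. Over a small affine open set $U$ we have $\mu=\mu_0+\mu_q$, and there is no cohomology in degree $2q$. The local systems involved are semisimple. Associativity and commutativity of $\mu$ therefore say that $\mu_q$ comes from the local system of commutative Hochschild cocycles. By Lemma \ref{hoch} it is the coboundary of a class $\varphi_q\in H^q(U,\End(R)_{-q})$. Changing the decomposition by $1\pm\varphi_q$ makes it multiplicative. By (\ref{compare}), a multiplicative decomposition coincides with Deligne's, so $\mu_q=0$ over $U$.
\cqfd

\section{Proof of Theorem \ref{top}}\label{sec2}

We may assume that $V$ is complex and irreducible, and that no two vectors of $\Sigma$ are proportional. We write $G$ also for its group of real points, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for a Cartan decomposition.

Give $V$ its usual invariant Hermitian metric over $D$, and let $\Box=dd^*+d^*d$. A $V$-valued form is a $K$-equivariant function $G\rightarrow\bigwedge\mathfrak p^*\otimes V$. By Kuga's lemma \cite[Chapter II]{bw}, $\Box=C_V-C$, where $C$ is the Casimir operator acting on functions and $C_V$ is its eigenvalue on $V$. In particular $\Box$ preserves every homogeneous subbundle.

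Call a function $f$ {\it admissible of range $\kappa$} if $f(t^2)$ is the Fourier transform of an even smooth function supported in $[-\kappa,\kappa]$. By finite propagation speed \cite{cgt}, $f(\Box)$ then has a smooth $G$-invariant kernel supported within distance $\kappa$ of the diagonal. It acts on all currents and commutes with $d$ and $d^*$. If $f(0)=0$, then $f(z)/z$ is admissible. If $f(0)=1$ and $g=(1-f)/z$, then $g(\Box)$ has a distribution kernel supported in the same neighborhood, and
\begin{equation}\label{homotopy}
\xi-f(\Box)\xi=d\big(d^*g(\Box)\xi\big)+d^*g(\Box)\,d\xi.
\end{equation}

\subsection{Currents along the walls}

We first define growth, for a lattice of any signature $(3,r)$. For $x\in D$, let $|\cdot|_x$ be the Euclidean norm obtained by changing the sign of the form on $x^\perp$. Let $m_1\leq m_2\leq\dots$ be the successive minima of the lattice for this norm, and let $y_k=\max(1,1/m_k)$. Put
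$$\nu=y_1y_2y_3\ \mbox{ if }r\geq4,\qquad \nu=y_1y_2\ \mbox{ if }r\leq3.$$
By reduction theory, $y_k$ is bounded if $k$ exceeds the Witt index. Otherwise, on a Siegel set, it is comparable to the $k$-th coordinate of the split torus, or possibly to its inverse when $k=r=3$. So $\nu$ is comparable to a character. The number of lattice vectors of bounded norm is $O(y_1y_2y_3)$.

A $\Gamma$-invariant current $\xi$ has {\it growth $\nu^a$} if there are $C$ and $m$ such that $|\xi(u)|\leq C\nu(x)^a\|u\|_{C^m}$ for all $x\in D$ and all test forms $u$ supported in the unit ball around $x$. The following result is proved in Section \ref{sec3}.

\begin{prop}\label{growth} Consider a lattice of signature $(3,r)$ with $r\geq2$. Let $0\leq j<r$ and $a'>a>j/2$. Let $\xi$ be a $V$-valued current of degree $j$ on $Y$ such that $d\xi$ has growth $\nu^a$. Then $\xi$ is the sum of an exact current and a current of growth $\nu^{a'}$.
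\end{prop}

We return to the signature $(3,q)$.

\begin{lemm}\label{current} Let $i<q$ and $a>i/2$. Every class in $H^i(M,V)$ is the restriction of a current $\alpha$ on $Y$, of growth $\nu^a$, with the following properties. On $D$ we have $d\alpha=\sum_{\delta\in\Sigma}\theta_\delta$, where the family $(\theta_\delta)$ is $\Gamma$-equivariant and $\theta_\delta$ is the direct image of a current on $D_\delta$. Moreover $d\theta_\delta$ is a locally finite sum of direct images of currents on the $D_\delta\cap D_{\delta'}$, $\delta'\neq\delta$.
\end{lemm}
{\bf Proof.} Call {\it flat} a negative definite subspace $S$ spanned by vectors of $\Sigma$, and write $s=\dim S$. We allow $S=0$. The set $D_S=\{P\perp S\}$ is the symmetric space of the lattice $\Lambda\cap S^\perp$, of signature $(3,q-s)$. Only finitely many Gram matrices occur, so there are finitely many $\Gamma$-orbits of flats. By neatness, the stabilizer of $S$ acts trivially on $S$.

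Let $A_S$ be the part of top degree of the Orlik--Solomon algebra of the finite set $\Sigma\cap S$. For $x\in D$, the Orlik--Solomon complex of $\Sigma\cap x^\perp$ is $(\oplus_{S\perp x}A_S,\partial)$, and it is exact unless this set is empty \cite[Chapter 3]{ort}. The sheaves $\oplus_{\dim S=s}A_S^*\otimes\C_{D_S}$ therefore resolve the extension by zero of the constant sheaf on the complement of the walls.

Compute $H_c^*(M,V^*)$ using this resolution and compactly supported forms, and dualize. We find that our class is the restriction of $\xi_0$, for a $\Gamma$-invariant collection $(\xi_S)$ of $V\otimes A_S$-valued currents of degree $i-2s$ on $D_S$ such that
\begin{equation}\label{cocycle}
d\xi_S=\sum_{S'\supset S,\ \dim S'=s+1}\pm\,\iota_*\partial\xi_{S'}.
\end{equation}
Here $\iota_*$ is the direct image. Subtracting a total coboundary, we may change the $\xi_S$ of a given dimension $s$ by exact currents, at the cost of changing only those of dimension $s-1$.

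Choose $a=a_0>a_1>a_2>\dots>i/2$. By descending induction on $s\leq i/2$, we arrange that $\xi_S$ has growth $\nu_S^{a_s-s}$, where $\nu_S$ is the function $\nu$ of $\Lambda\cap S^\perp$. On $D_S$ the functions $y_k$ of $\Lambda$ and of $\Lambda\cap S^\perp$ are comparable. Each $D_{S'}$ meeting the unit ball around $x\in D_S$ comes from a vector $\delta$ with $|\delta|_x$ bounded. Their number is thus $O(y_1y_2y_3)$. It is even $O(\nu_S)$, because when $q-s\leq3$ the function $y_3$ is bounded near the $D_{S'}$. By (\ref{cocycle}) and induction, $d\xi_S$ has growth $\nu_S^{a_{s+1}-s}$.

Now $2\leq q-s$, $\ i-2s<q-s$ and $a_{s+1}-s>(i-2s)/2$. So Proposition \ref{growth} applies and completes the induction. We take $\alpha=\xi_0$, and the remaining assertions are (\ref{cocycle}) for $s=0,1$.
\cqfd

\subsection{An ideal of differential forms}

The cotangent space of $D$ at $P$ is $P\otimes P^\perp$. Let $\I$ be the ideal of its complexified exterior algebra generated by the $3$-forms
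$$\omega_v=(p_1\otimes v)\wedge(p_2\otimes v)\wedge(p_3\otimes v),\qquad v\in P^\perp\otimes\C,$$
where $p_1,p_2,p_3$ is a basis of $P$. We also write $\I$ for the currents with values in the homogeneous bundle $\I\otimes V$, and similarly for the square $\I^2$ of the ideal. Three properties will be used.

\smallskip
(I1) A smooth form in $\I$ restricts to zero on $D^h$. Indeed the $1$-forms $h\otimes v$ do.

(I2) $\I$ and $\I^2$ are preserved by functions of $\Box$, and $d^*\I^2\subset\I$. Indeed, in terms of functions on $G$, the operator $d^*$ is a sum of contractions composed with operators acting on the coefficients.

(I3) We have $\theta_\delta\in\I$ and $d\theta_\delta\in\I^2$. Indeed the conormal space of $D_\delta$ is $P\otimes\delta$. So a direct image from $D_\delta$ is divisible by $\omega_\delta$, and a direct image from $D_\delta\cap D_{\delta'}$ is divisible by $\omega_\delta\wedge\omega_{\delta'}$.

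\smallskip
Let $N\subset H^i(Y^h,V)$ be the subspace of generically zero classes, and let $\alpha$ be as in Lemma \ref{current}.

\begin{lemm}\label{indep} Let $f$ be admissible with $f(0)=1$. The form $f(\Box)\alpha$ restricts to a closed form on $Y^h$, and its class in $H^i(Y^h,V)/N$ does not depend on $f$.
\end{lemm}
{\bf Proof.} The first assertion holds because $df(\Box)\alpha=\sum_\delta f(\Box)\theta_\delta$ lies in $\I$. For two choices $f_1,f_2$, the function $g=(f_1-f_2)/z$ is admissible, and
$$f_1(\Box)\alpha-f_2(\Box)\alpha=d\big(d^*g(\Box)\alpha\big)+\sum_\delta\psi_\delta,\qquad\psi_\delta:=d^*g(\Box)\theta_\delta.$$
The key point is that each $\psi_\delta$ is separately closed on $D^h$. Indeed,
$$d\psi_\delta=\Box g(\Box)\theta_\delta-d^*g(\Box)\,d\theta_\delta$$
lies in $\I$ by (I2) and (I3), so it vanishes on $D^h$ by (I1).

The form $\psi_\delta$ is supported within a fixed distance of $D_\delta$, so $|\delta|_x$ is bounded on its support. If this support meets $D^h$, then $(\delta,h)$ is bounded, which leaves finitely many $\Gamma_h$-orbits of vectors $\delta$. For these, the projection $\delta'$ of $\delta$ to $h^\perp$ is negative. The restriction of $\psi_\delta$ to $D^h$ is supported within a bounded distance of the complex hypersurface $Z_\delta=\{P\in D^h:\,P\perp\delta'\}$.

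The normal exponential map identifies $D^h\setminus Z_\delta$ with the product of $(0,\infty)$ and a circle bundle over $Z_\delta$. Integrating from infinity along the first factor, we write $\psi_\delta=d\chi_\delta$ on $D^h\setminus Z_\delta$. The forms $\chi_\delta$ are $\Gamma_h$-equivariant, and are supported in the same tubes. Their sum is thus locally finite. Hence $\sum\psi_\delta$ is exact on the complement in $Y^h$ of the images of these $Z_\delta$, which form finitely many algebraic divisors.
\cqfd

\subsection{End of the proof}

Let $E$ be the orthogonal complement of $\I$ in $\bigwedge^i\mathfrak p^*_\C$, where $0<i<q$. Fix an admissible $f$ with $0\leq f\leq1$ on $[0,\infty)$ and $f(z)=1$ only for $z=0$. For instance, take $f(t^2)=\widehat\varphi(t)^2$ with $\varphi\geq0$ even and of integral $1$. Let $\kappa$ be its range.

\begin{lemm}\label{gap} Consider $\Box$ on the $L^2$ sections of $E\otimes V$ over $Y$. Its kernel consists of $G$-invariant forms, and on the orthogonal complement of the kernel $f(\Box)$ has norm $\vartheta<1$.
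\end{lemm}
{\bf Proof.} We treat separately each irreducible $K$-submodule $\tau\subset E\otimes V$. If $\tau$ and $V$ are both trivial, $\Box$ is the Laplacian on functions, and $0$ is isolated in its spectrum by Kazhdan's property (T). In the other cases we show that $f(\Box)$ has norm $<1$.

Suppose not. The operator $f(\Box)$ is given by an element of the $C^*$-algebra of $G$, whose norm is attained in some irreducible unitary representation $\sigma$ with $(\sigma\otimes\tau)^K\neq0$. It acts there by $f(C_V-C_\sigma)$, and $C_V-C_\sigma\geq0$ by Kuga's lemma. Hence $C_V=C_\sigma$, so that $\tau$ contributes to $H^i(\mathfrak g,K;\sigma\otimes V)$.

By Vogan and Zuckerman \cite[Theorems 5.5 and 5.6]{vz}, $\sigma$ is a module $A_{\mathfrak q}(\lambda)$. More precisely, there is an element $x\in\sqrt{-1}\,\mathfrak k$ with the following properties. The sum $\mathfrak p_+$ of its positive eigenspaces in $\mathfrak p^*_\C$ has dimension $\leq i$. The module $\tau$ contains an eigenvector $u$ of $x$ whose eigenvalue is the largest one occurring in $\bigwedge\mathfrak p^*_\C\otimes V$. If $x=0$, then $\sigma$, $V$ and $\tau$ are trivial. Note that $u$ is divisible by the top exterior power of $\mathfrak p_+$.

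Write $x=(x',x'')$ according to $\mathfrak k=\mathfrak{so}(3)\oplus\mathfrak{so}(q)$. Suppose that $x'$ has eigenvalues $c,0,-c$ with $c>0$. For each of the $q$ eigenvalues $b$ of $x''$, one of $c+b$, $-c-b$, $0-b$ is a positive eigenvalue of $x$ on $P\otimes P^\perp$. This gives $\dim\mathfrak p_+\geq q>i$, which is excluded. So $x'=0$ and $x''\neq0$. But then $\mathfrak p_+$ contains $P\otimes v$ for some $v\neq0$, and $u\in\I\otimes V$. This contradicts $\tau\subset E\otimes V$.
\cqfd

{\bf Proof of Theorem \ref{top}.} Choose $\epsilon>0$ with $\vartheta e^{\epsilon\kappa}<1$. Represent the given class by a current $\alpha$ as in Lemma \ref{current}, with $a=(q-1)/2+\eta$ and $\eta>0$ small. Let $\beta$ be the component of $f(\Box)\alpha$ in $E\otimes V$, so that $|\beta|=O(\nu^a)$.

On a Siegel set, the volume has density $y_1^{-(q+1)}y_2^{-(q-1)}y_3^{-(q-3)}$ with respect to the Haar measure of the split torus. The product of this density with $\nu^{q-1}$ is bounded. Moreover $\log y_1=O(t)$ on the ball $Y_t\subset Y$ of radius $t\geq1$ around a fixed point. For $\eta$ small enough we thus have
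$$\|\beta\|_{L^2(Y_t)}\leq Ce^{\epsilon t}.$$

On a given compact set, $f(\Box)^m\beta$ depends only on the restriction of $\beta$ to $Y_{m\kappa+C'}$. By Lemma \ref{gap}, its $L^2$ distance on this compact set to the space of invariant forms is $O(\vartheta^me^{\epsilon m\kappa})$, which tends to $0$. Applying $f(\Box)$ once more gives uniform convergence.

By (I1), the forms $f(\Box)^{m+2}\alpha$ and $f(\Box)^{m+1}\beta$ have the same restriction to $Y^h$. An invariant form of degree $0<i<q$ on $D^h$ is a multiple of a power of the K\"ahler form. Its class is a multiple of a power of a divisor class, so it lies in $N$. Evaluating on cycles which span the homology of $Y^h$, we see that the class of $f(\Box)^{m+2}\alpha$ tends to $0$ in the finite-dimensional space $H^i(Y^h,V)/N$. By Lemma \ref{indep}, the class of $f_1(\Box)\alpha$ therefore lies in $N$ for every admissible $f_1$ with $f_1(0)=1$.

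Choose a dense Zariski open set $U\subset Y^h$, mapping to $M$, on which all of $N$ vanishes. Choose a compact subset $U'\subset U$ whose inclusion is a homotopy equivalence. Take $f_1$ of range smaller than the distance from the image of $U'$ to the walls. By (\ref{homotopy}), $\alpha$ and $f_1(\Box)\alpha$ are cohomologous in a neighborhood of this image. So the given class vanishes on $U'$, hence on $U$.
\cqfd

\section{Growth at infinity}\label{sec3}

In this section we prove Proposition \ref{growth}. The lattice has signature $(3,r)$, and we may assume $V$ irreducible, of highest weight $\lambda$. By (\ref{homotopy}) we may assume that $\xi$ is smooth and that all derivatives of $d\xi$ are $O(\nu^a)$.

Choose an irrational $b$ with $a<b<a'$, and let $\Omega_b$ be Franke's weighted $L^2$ complex \cite{fr} for the growth $\nu^b$. It contains the forms all of whose derivatives are $O(\nu^a)$, and by the Sobolev inequality its elements are $O(\nu^{a'})$. It suffices to prove that
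\begin{equation}\label{goal}
H^k(\Omega_b)\rightarrow H^k(Y,V)\mbox{ is surjective for $k=j$ and injective for $k=j+1$.}
\end{equation}
Indeed, we then have $d\xi=d\xi_1$ with $\xi_1\in\Omega_b$, and $\xi-\xi_1$ is cohomologous to an element of $\Omega_b$.

By Nair's theorem \cite{nair}, $\Omega_b$ computes the weighted cohomology of Goresky, Harder and MacPherson \cite{ghm}. We recall its description. The boundary strata $Y_Q$ of the reductive Borel--Serre compactification are locally symmetric spaces for the Levi quotients of the rational parabolic subgroups $Q$. Along $Y_Q$, the cohomology of the full direct image of $V$ is $H^*(\mathfrak n_Q,V)=\oplus_wV_w[-\ell(w)]$. Here $w$ runs over the Kostant representatives, and $V_w$ has highest weight $z-\rho$, where
$$z=(z_1,z_2,\dots)=w(\lambda+\rho).$$

Let $Q_k$ be the stabilizer of an isotropic subspace of dimension $k\leq3$. Along the ray $y_1=\dots=y_k=t$, the classes in $V_w$ grow like $t^{g_k}$, where
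$$g_k=\sum_{m\leq k}(\rho_m-z_m).$$
For a maximal parabolic subgroup $Q_k\supset Q$, call $w$ {\it bad} for $Q_k$ if this growth exceeds that of $\nu^b$. As $b>j/2$, this implies
$$g_1>j/2\ \mbox{ if }k=1,\qquad g_k>j\ \mbox{ if }k=2,3.$$
When $r=3$ and the Witt index is $3$, there are two classes of subgroups $Q_3$, exchanged by the sign change of $z_3$, and $Q_2$ is their intersection. If $w$ is bad for both, we get $g_2>j$ by averaging. So this case needs no separate treatment below.

The weighted complex retains along $Y_Q$ those $V_w$ which are bad for no maximal parabolic subgroup containing $Q$. Let $n_Q$ be the number of these subgroups. By inclusion--exclusion, the cone of the map from the weighted complex to the full direct image is an iterated extension of the direct images from $Y_Q$ of the complexes $V_w[-\ell(w)-n_Q+1]$, where $w$ is bad for all $n_Q$ of them. (Compare the computation of the cohomology with supports in \cite{gm}.) Thus (\ref{goal}), and with it Proposition \ref{growth}, follows from the next lemma.

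\begin{lemm} If $w$ is bad for every maximal parabolic subgroup containing $Q$, and $p+\ell(w)+n_Q-1\leq j$, then $H^p(Y_Q,V_w)=0$.
\end{lemm}
{\bf Proof.} We may assume $\ell(w)\leq j\leq r-1$. Call {\it inversions} the positive roots $\beta$ with $(\beta,z)<0$. There are $\ell(w)$ of them, and their sum is $\rho-w\rho$. We make two observations, for $k=2$ or $3$.

\smallskip
(A) {\it If $z_m+z_{m'}>0$ for all $m<m'\leq k$, then $g_k\leq\ell(w)$.}

Indeed, each inversion then contributes at most $1$ to $\sum_{m\leq k}(\rho-w\rho)_m$. Also $(w\lambda,e_m+e_{m'})\geq0$ for all these pairs, so $\sum_{m\leq k}(w\lambda)_m\geq0$.

\smallskip
(B) {\it If $z_m+z_{m'}<0$ for some $m<m'\leq k$, then $\ell(w)\geq r+4-2k$.}

Indeed, $e_m+e_{m'}$ is an inversion. For each of the $r+3-2k$ weights $\varepsilon$ of the standard representation of the orthogonal factor of $Q_k$, so is one of $e_m+\varepsilon$ and $e_{m'}-\varepsilon$.

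\smallskip
If $Q\subset Q_2$, then (B) gives $z_1+z_2>0$. By (A) we get $g_2\leq j$, so $w$ is not bad. There remain three cases. In the first two, $w$ is bad for $Q_3$. So (A) does not apply, and (B) gives $\ell(w)\geq r-2$.

\smallskip
{\it Case $Q=Q_3$.} Here $p\leq1$, and $Y_Q$ is an arithmetic quotient for $SL_3$ over $\Q$. Its $H^1$ vanishes for all algebraic coefficients \cite[Chapter IX]{margulis}. If $H^0\neq0$, then $V_w$ is trivial on $SL_3$, so $z_1=z_2+1$ and $z_3=z_2-1$. We have $2z_2\in\mathbb Z$ and $z_2+z_3<0$, and the regularity of $z$ excludes $z_2=0$ and $z_2=-1/2$. Hence $z_2\leq-1$ and $z_1+z_2<0$. Now (B) with $k=2$ gives $\ell(w)\geq r$, a contradiction.

\smallskip
{\it Case $Q=Q_1\cap Q_3$.} Here $n_Q=2$, so $\ell(w)=r-2$, and the inversions found in (B) are the only ones. In particular $z_1>z_2>z_3$, and the pair $(m,m')$ must be $(2,3)$. No inversion then involves $e_1$. So $z_1=\lambda_1+\rho_1$ and $g_1\leq0$, and $w$ is not bad for $Q_1$.

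\smallskip
{\it Case $Q=Q_1$.} Now $Y_Q$ is a Shimura variety for $\Spin(2,r-1)$. We have $z_1=\pm(\lambda_{t+1}+\rho_{t+1})$ for some $t\geq0$, and the first $t$ coordinates of the highest weight of $V_w$ for $\Spin(2,r-1)$ are nonzero. If $\ell(w)<(r+1)/2$, then $\ell(w)=t$ and $g_1=t-\lambda_{t+1}\leq t$, so $t>j/2$. Otherwise $\ell(w)=r+1-t$. In both cases the inequality $p\leq j-\ell(w)$ gives
$$p<t\quad\mbox{and}\quad p<(r-1)/2.$$

If $p=0$, the representation $V_w$ is nontrivial, and we conclude by the Borel density theorem. If $p\geq1$, then $r\geq4$ and $p<r-2$. The Baily--Borel boundary of $Y_Q$ has codimension at least $r-2$, so $H^p(Y_Q,V_w)$ is intersection cohomology. It is therefore $L^2$ cohomology \cite{lo88,ss}, and is computed by unitary representations.

By \cite{vz}, a representation of $\Spin(2,r-1)$ with cohomology in degree $p<(r-1)/2$ is a module $A_{\mathfrak q}(\lambda')$ whose Levi subgroup has noncompact factor $SO(2,r-1-2c)$, with $2c\leq p$. Its coefficient system has a highest weight with at most $c$ nonzero coordinates. As $c\leq p<t$, the group $H^p(Y_Q,V_w)$ is zero.
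\cqfd

The proof of Lemma \ref{gap} breaks down in degree $q$. The modules $A_{\mathfrak q}(\lambda)$ with Levi subgroup $U(1,s)\times SO(1,q-2s)$ have cohomology in that degree, represented by forms outside $\I$. For $q$ even, the argument of Proposition \ref{univ}, 2) does not remove them either. By Proposition \ref{univ} and Lemma \ref{special}, multiplicativity for all hyper-K\"ahler families is reduced to the following statement, which we leave open.

\begin{conj} For $q$ even and $2\leq q\leq2n$, the class $\mu_q$ of the universal family is generically zero on $F_h$.
\end{conj}

\end{document}
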